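\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}
\title[An elementary bound]
{An elementary bound for multilinear commutators in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $w$ be a multilinear commutator and $G$ a residually
finite group in which all products of 896 $w$-values have order dividing $n$.
Shumyatsky showed that $w(G)$ is locally finite. We prove that any $m$
$w$-values generate a subgroup whose order is at most a tower of exponentials
in $m$, of height depending only on $w$ and $n$. A tower cannot be avoided:
if $n=p^e$ and $w$ has weight $k$, the height must be at least $e-k$.
\end{abstract}
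\maketitle

\section{Introduction}

By Zelmanov's solution of the Restricted Burnside Problem \cite{ze1,ze2},
the order of a finite $m$-generator group of exponent $n$ is bounded in terms
of $m$ and $n$. Vaughan-Lee and Zelmanov \cite{vz1,vz2} later proved that
for a fixed prime-power $n$ the bound can be taken to be a tower of
exponentials in $m$ whose height does not depend on $m$. The survey
\cite{vz3} gives an account of upper and lower bounds.

The qualitative theorem has been extended to verbal subgroups. For a word
$w$, let $w(G)$ denote the subgroup generated by the $w$-values in a group
$G$. A multilinear commutator of weight $k$ is a word obtained from $k$
distinct variables by nesting commutators, each variable being used once.
Examples are the derived words $\delta_k$: here $\delta_0=x$, and
$\delta_{k+1}$ is the commutator of two copies of $\delta_k$ in disjoint
variables. Shumyatsky proved the following theorem in \cite{shu}.

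\begin{theorem}\label{old} If $w$ is a multilinear commutator and all
products of $896$ $w$-values in a residually finite group $G$ have order
dividing $n$, then $w(G)$ is locally finite.
\end{theorem}

For prime-powers $n$ he had shown earlier that the condition on single values
suffices \cite{lola}. Further results of this kind are due to Acciarri and
Shumyatsky \cite{as}.

In the situation of Theorem \ref{old} the order of a subgroup generated by
$m$ $w$-values is bounded by some function of $m$, $n$ and $w$
\cite[Corollary 4.7]{shu}. This function comes from a compactness argument
and from Zelmanov's theorem on Lie algebras with an identity \cite{ze3}, and
the proof says nothing about its growth in $m$. The bounds of Vaughan-Lee and
Zelmanov do not apply, because the hypothesis does not include a bound on the
exponent of $w(G)$. As far as we know, no estimate valid for general $w$ has
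been published. Our aim is to give one. Put
$$T_0(m)=m,\qquad T_{h+1}(m)=2^{T_h(m)}.$$

\begin{theorem}\label{main} For every multilinear commutator $w$ and every
positive integer $n$ there exists $h=h(w,n)$ with the following property.
If all products of $896$ $w$-values in a residually finite group $G$ have
order dividing $n$, then, for every $m\geq1$, any $m$ $w$-values in $G$
generate a subgroup of order at most $T_h(m)$.
\end{theorem}

The number 896 can be replaced here by any number for which the conclusion
of Theorem \ref{old} holds, in particular by 1 if $n$ is a prime-power
(Corollary \ref{fewer}). The form of the bound cannot be improved.

\begin{theorem}\label{lower} Let $w$ be a multilinear commutator of weight
$k$, let $p$ be a prime, $e>k$ and $m\geq2$. There is a finite group of
exponent dividing $p^e$ in which some $m$ $w$-values generate a subgroup of
order at least $T_{e-k}(m)$.
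\end{theorem}

We do not obtain an explicit value of $h$, and we do not decide whether
$w(G)$ must have finite exponent.

As in \cite{vz1}, the bound comes from a series of bounded length whose
factors are generated by sandwich elements, in the sense of Kostrikin
\cite{kos}. We construct the series in the group itself, adapting a recent
idea of Ren and Yue \cite[Section 4]{ry}. For groups of prime-power exponent
they take a word that commutes with all its variables, linearize this
relation, and form commutators of values in which only a few variables have
been changed. In our setting the variables may have infinite order, and such
a word need not exist. The main new step, Proposition \ref{key}, overcomes
this by means of a lemma on Fox derivatives. The factors of the series are
estimated in Proposition \ref{class}. We use the qualitative results of
Zelmanov and, in the passage to arbitrary finite groups, consequences of the
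classification of finite simple groups.

\section{Some results on Lie algebras}

Long commutators are left-normed and operators act on the right. Call an
element $a$ of a Lie algebra $L$ {\it $t$-thick} if
$$[a,v_1,\dots,v_l,a]=0\quad\text{for all }l\leq t\text{ and }
v_1,\dots,v_l\in L.$$

\begin{lemma}\label{thick} A commutator of weight $n$ in $4$-thick elements
is $(n+3)$-thick.
\end{lemma}
\begin{proof} Let $a$ be $t$-thick. The Jacobi identity and induction on $j$
give
\begin{equation}\label{two}
\big[[a,u_1,\dots,u_i],[a,v_1,\dots,v_j]\big]=0\qquad(i+j\leq t).
\end{equation}
Let $b$ be $t'$-thick, $c=[a,b]$ and $l\leq t+t'-3$. By the Leibniz rule,
$[c,v_1,\dots,v_l,c]$ is a sum of elements $[[a',b'],[a,b]]$, where $a'$ is
obtained by commuting $a$ with $i$ of the $v$'s and $b'$ by commuting $b$
with the other $l-i$. Either $i+2\leq t$ or $l-i+2\leq t'$, so each summand
vanishes by \eqref{two}, applied to $a$ or to $b$. Hence $c$ is
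$(t+t'-3)$-thick, and the lemma follows by induction on $n$.
\end{proof}

Order the words in a finite alphabet lexicographically, a proper prefix of a
word being smaller than the word. A Lyndon word is a nonempty word that is
smaller than each of its proper nonempty suffixes. We need the following
standard facts (see \cite[Chapter 5]{lot} and \cite{duv}).
\begin{itemize}
\item[(L1)] Every word is a non-increasing product of Lyndon words.
\item[(L2)] If $u<v$ are Lyndon words, then $uv$ is a Lyndon word and $uv<vu$.
\item[(L3)] For each Lyndon word $u$ there is a Lie commutator of weight $|u|$
in the letters whose associative expansion is $u$ plus a combination of
greater words of the same length.
\item[(L4)] A nonempty prefix of a Lyndon word has the form $c^jc'$, where
$j\geq1$, $c$ is a Lyndon word and $c'$ is a proper prefix of $c$.
\end{itemize}

The next proof combines two known ways of reducing words: Chanyshev's, for
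sandwich elements (see \cite{vl}), and Razmyslov's, for Lie identities (see
\cite{raz}). The height of the resulting tower is independent of the number
of generators because thickness grows with the weight.

\begin{proposition}\label{class} Let $L$ be a Lie algebra over a field,
generated by $r$ elements that are $4$-thick. If $L$ satisfies a nonzero
multilinear identity of degree $d+1\geq2$, then $L$ is nilpotent of class at
most $T_h(r)$, where $h$ depends only on $d$.
\end{proposition}
\begin{proof} To a word in the $r$ generators assign the corresponding product
of adjoint operators. Call the word {\it reduced} if this operator is not a
linear combination of the operators of greater words of the same length.
Subwords of reduced words are reduced. If there is no reduced word of length
$N$, then all operators of length $N$ vanish and $L$ has class at most $N$.

A reduced word has no subword of either of the following forms, in which
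$c$, the $v_i$ and the $w_i$ are Lyndon words:
\begin{itemize}
\item[(a)] $cv_1\cdots v_lc$ with $0\leq l\leq|c|$;
\item[(b)] $w_1\cdots w_d$ with $w_1<\dots<w_d$.
\end{itemize}
For (a), replace the Lyndon words by the commutators given by (L3). Lemma
\ref{thick} shows that $[x,c,v_1,\dots,v_l,c]=0$ for all $x\in L$, and the
smallest word in the expansion of this operator is $cv_1\cdots v_lc$. For (b),
renumber the variables so that the identity reads
$\sum_\sigma\alpha_\sigma[y_0,y_{\sigma(1)},\dots,y_{\sigma(d)}]=0$ with
$\alpha_{\rm id}\neq0$, and substitute the commutator of $w_i$ for $y_i$. By
(L2) the word $w_1\cdots w_d$ is smaller than the product of the same factors
in any other order.

By (a), the factorization (L1) of a reduced word is strictly decreasing.
There are at most $(r+1)^\nu$ words of length at most $\nu$. Therefore
\begin{itemize}
\item[($*$)] in a strictly decreasing sequence of more than $(r+1)^\nu$ words,
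two consecutive terms have a common prefix of length $\nu$.
\end{itemize}
Put $\nu_1=0$ and $\nu_{j+1}=2(r+1)^{\nu_j}+2$.

{\it Claim. Let $u>u'$ be Lyndon words with a common prefix of length $\nu_j$,
and let $uu'$ be reduced. Then $u$ has a prefix $w_1\cdots w_j$, where the
$w_i$ are Lyndon words and $u'<w_1<\dots<w_j$.}

For $j=1$ take $w_1=u$. Assume the claim for $j$, and suppose that the longest
common prefix $\pi$ of $u$ and $u'$ has length at least $\nu_{j+1}$. Since
$u>u'$, it is a proper prefix of $u$. Let $c$ be the longest Lyndon prefix of
$\pi$. As (a) excludes squares of Lyndon words, (L4) gives $|c|>|\pi|/2$.
Write $u=cv_1\cdots v_l$ with Lyndon words $v_1>\dots>v_l$. The word $u'$
begins with $c$, so (a) gives
$$l>|c|>(r+1)^{\nu_j}+1.$$
We have $u<v_l$, because $v_l$ is a proper suffix of $u$. Hence (L2) and
induction on $i$ show that every $cv_1\cdots v_i$ is a Lyndon word. For
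$i\geq1$ this word is longer than $\pi$, by the choice of $c$, and so it is
greater than $u'$.

By ($*$) there is $i\geq2$ such that $v_i$ and $v_{i+1}$ have a common prefix
of length $\nu_j$. By induction $v_i$ has a prefix $w_1\cdots w_j$ with Lyndon
factors $v_{i+1}<w_1<\dots<w_j$. Put $w_0=cv_1\cdots v_{i-1}$. Then
$$u'<w_0\leq u<v_{i+1}<w_1,$$
and $w_0w_1\cdots w_j$ is a prefix of $u$. This proves the claim.

Let $M=(r+1)^{\nu_d}$. By the claim, ($*$) and (b), each reduced word is a
product of at most $M$ Lyndon words. In particular a reduced word of length
$M^2$ contains a Lyndon word of length at least $M$. By (a), such a Lyndon
word cannot have two disjoint occurrences in a reduced word. Thus disjoint
subwords of length $M^2$ of a reduced word are distinct, and there is no
reduced word of length $M^2(r^{M^2}+1)$.
\end{proof}

\section{Some results on group words}

In this section $p$ is a prime, $q=p^e$, and $e,k\geq1$. For a group $N$ put
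$$L(N)=\bigoplus_{i\geq1}\big(\gamma_i(N)/\gamma_{i+1}(N)\big)\otimes\Fp,$$
with the usual Lie bracket. The first lemma is a standard linearization
(compare \cite[Theorem 1]{wz}).

\begin{lemma}\label{pi} There is a nonzero multilinear Lie polynomial over
$\Fp$, of degree at least $2$, that is an identity of $L(N)$ for every group
$N$ satisfying $\delta_k^q\equiv1$.
\end{lemma}
\begin{proof} Consider the Magnus embedding $x_i\mapsto1+X_i$ over $\Fp$, and
let $X_{i_0}\cdots X_{i_d}$ be a monomial of least degree occurring in
$\delta_k^q-1$. Then $d\geq1$. Substitute for each $x_i$ the product of new
variables $y_j$ with $i_j=i$. Next, for $j=0,\dots,d$ in turn, multiply the
current word by the inverse of the word obtained from it by putting $y_j=1$.
The result $\rho$ is a law of $N$ and becomes trivial when any variable is
deleted. Moreover $Y_0\cdots Y_d$ is a monomial of least degree occurring in
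$\rho-1$.

Modulo any term of the lower central series, write $\rho$ as an ordered
product of powers of basic commutators. By uniqueness, only commutators
involving all the $y_j$ occur. Those of weight $d+1$ define a multilinear Lie
polynomial $f$ that is nonzero modulo $p$. If $y_j\in\gamma_{d_j}(N)$, the
other commutators lie in $\gamma_{1+\sum d_j}(N)$. Hence $f$ vanishes on
$L(N)$.
\end{proof}

For group elements $g_1,\dots,g_l$ and $I\subseteq\{1,\dots,l\}$, let $g_I$ be
the product of the $g_i$, $i\in I$, in increasing order of indices. Define
words $W_l$ in variables $z_I$ by
$$W_0=z_\emptyset,\qquad W_l=W_{l-1}(z_I)^{-1}\,W_{l-1}(z_{I\cup\{l\}}).$$
Induction on $l$ shows that
\begin{itemize}
\item[(W1)] $W_l=[z,g_1,\dots,g_l]$ if $z_I=z^{g_I}$ for all $I$;
\item[(W2)] $W_l=1$ if there is $j$ such that $z_{I\cup\{j\}}=z_I$ for all $I$.
\end{itemize}

We say that a word $u$ is {\it thick in $G$} if the image of every $u$-value
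in the first component of $L(u(G))$ is $4$-thick.

\begin{lemma}\label{blocks} Let the variables of $u$ be partitioned into
blocks. Suppose that two values of $u$ in $G$ commute whenever their arguments
differ in at most five blocks. Then $u$ is thick in $G$.
\end{lemma}
\begin{proof} Let $s$ be the number of blocks. Put $N=u(G)$, $G_0=G$ and
$G_t=\gamma_t(N)$ for $t\geq1$. Let $z$ be a $u$-value, $1\leq l\leq4$,
$v_i\in G_{d_i}$ with $d_i\geq1$, and $d=d_1+\dots+d_l$. We must show that
$[z,v_1,\dots,v_l,z]\in G_{d+3}$.

We use a form of Higman's collection argument. Let
$\Omega=\{1,\dots,l\}\times\{1,\dots,s\}$, and for $S\subseteq\Omega$ put
$d(S)=\sum_{(i,j)\in S}d_i$. For $g\in G_{d(S)}$ let $g^{[S]}$ be the function
on subsets of $\Omega$ that equals $g$ on the sets containing $S$ and $1$
elsewhere. Let $\mathcal C$ be the group generated by all these functions.
We have
$$[g^{[S]},h^{[S']}]=[g,h]^{[S\cup S']},\qquad
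[g,h]\in G_{d(S)+d(S')}\leq G_{d(S\cup S')}.$$
Hence, listing the sets $S$ in order of non-decreasing size, we can write any
$f\in\mathcal C$ as $\prod_Sg_S^{[S]}$ with $g_S\in G_{d(S)}$. Since
$f(S)=\prod_{T\subseteq S}g_T$, induction on $|S|$ gives
\begin{equation}\label{coeff}
g_S\in\langle f(T):T\subseteq S\rangle.
\end{equation}

Let $z_I(T)$ be obtained from $z$ by conjugating, for each $j$, the arguments
in the $j$th block by $v_{\{i\in I:\,(i,j)\in T\}}$. The function
$f(T)=W_l(z_I(T))$ lies in $\mathcal C$, and $f(\Omega)=[z,v_1,\dots,v_l]$ by
(W1). By (W2), $f(T)=1$ if $T$ misses a row $\{i\}\times\{1,\dots,s\}$. By
hypothesis $f(T)$ commutes with $z$ if $|T|\leq5$. In view of \eqref{coeff},
$g_S$ commutes with $z$ unless $S$ meets every row and $|S|\geq6$. In that
case $d(S)\geq d+2$. Thus $f(\Omega)\in C_G(z)G_{d+2}$, and so
$[f(\Omega),z]\in G_{d+3}$.
\end{proof}

Let $F$ be the free group on $x_1,x_2,\dots$ and $\Lambda=\Fp F$. We write
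$\omega(E)$ for the augmentation ideal of the group ring of a group $E$. For
a free generator $x$, the Fox derivative $\partial_x\colon F\to\Lambda$ takes
the value $1$ on $x$ and $0$ on the other generators, and satisfies
$\partial_x(gh)=\partial_x(g)h+\partial_x(h)$. Consequently
\begin{equation}\label{fox}
g-1=\sum_x(x-1)\partial_x(g),\qquad
\partial_x(g^h)=\partial_x(g)h-\partial_x(h)(g^h-1).
\end{equation}
For $E\leq F$ let $J(E)$ be the left ideal of $\Lambda$ generated by all
$\partial_x(g)$ with $g\in E$. By \eqref{fox}, $J(E)$ contains $\omega(E)$,
and it is a two-sided ideal if $E$ is normal.

\begin{lemma}\label{nil} Let $i\geq0$. The image $B$ of $\Fp F^{(i)}$ in
$\Lambda/J(F^{(i+1)})$ is commutative, and the image of $a-1$ is nilpotent
for every $a\in F^{(i)}$.
\end{lemma}
\begin{proof} We compute modulo $J(F^{(i+1)})$. The elements of $F^{(i+1)}$
are then equal to $1$ and have zero derivatives. So $B$ is commutative, and
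$F$ acts on it by conjugation. Suppose that $a-1$ is not nilpotent, and choose
a prime ideal $\mathfrak p$ of $B$ not containing it. The set
$$H=\{g\in F: b^g-b\in\mathfrak p\text{ for all }b\in B\}$$
is a subgroup containing $F^{(i)}$.

Let $x$ be a generator not occurring in $a$. For $a'\in F^{(i)}$ we have
$\partial_x(a'a)=\partial_x(aa')$, that is, $\partial_x(a')(a-1)=0$. Take
$a'=a^h$ with $h\in H$. By \eqref{fox},
\begin{equation}\label{tors}
\partial_x(h)\,\beta=0,\qquad\text{where }
\beta=(a^h-1)(a-1)\in B\setminus\mathfrak p.
\end{equation}

The subgroup $H$ contains a nontrivial reduced word in the generators not
occurring in $a$. Let $s_0=1,s_1,s_2,\dots$ be its suffixes, in order of
length. They trace a path without backtracking in the graph whose vertices
are the cosets $gH$, with an edge labelled $x$ from $gH$ to $xgH$. Let $t$ be
least such that $s_tH=s_jH$ for some $j<t$. The $t$th edge of the path differs
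from all earlier edges. Let $x$ be its label and put $h=s_j^{-1}s_t\in H$.
Then
$$\partial_x(h)=\partial_x(s_t)-\partial_x(s_j)h.$$
The derivative $\partial_x(s_l)$ has one term $\pm g$ for each passage along
an edge labelled $x$ in the first $l$ steps, and $gH$ is the initial vertex of
that edge. Therefore some left coset of $H$ contains exactly one term of the
displayed expression. Multiplying \eqref{tors} on the left by the inverse of
that term, we get a relation
\begin{equation}\label{rel}
\beta_0+g_1\beta_1+\dots+g_r\beta_r=0,\qquad
\beta_l\in B,\quad\beta_0\notin\mathfrak p,\quad g_l\in F\setminus H.
\end{equation}

We finish as in Dedekind's lemma on independence of characters. Take a
relation of the form \eqref{rel} with $r$ least. Clearly $r\geq1$. Choose
$b\in B$ with $b^{g_1}-b\notin\mathfrak p$. Multiply \eqref{rel} by $b$ on the
left, and subtract its product with $b^{g_1}$ on the right. This gives
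$$\beta_0(b-b^{g_1})+\sum_{l\geq2}g_l\beta_l(b^{g_l}-b^{g_1})=0,$$
a shorter relation of the same form. This is a contradiction.
\end{proof}

\begin{proposition}\label{key} Let $R$ be a verbal subgroup of $F$ containing
$\delta_k^q$, and suppose that $K=F^{(k)}R/R$ is a nontrivial locally finite
$p$-group. Then there exist $u\in F^{(k)}\setminus R$ and a finite set
$\Sigma\subseteq R$ such that $u$ is thick in every group satisfying the laws
$\Sigma$.
\end{proposition}
\begin{proof} {\it Step 1. Choice of subgroups.} The group $F$ acts on $K$ by
conjugation. Every finitely generated subgroup of $F^{(k)}$ has a nontrivial
centralizer in $K$, since its image lies in a nontrivial finite $p$-subgroup
of $K$. Let $i\leq k$ be least such that every finitely generated subgroup of
$F^{(i)}$ has a nontrivial centralizer in $K$.

If $i=0$, put $E_0=\langle x_1\rangle$, so that $J(E_0)=\Lambda$. If $i\geq1$,
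take a finitely generated $\Delta\leq F^{(i-1)}$ with $C_K(\Delta)=1$. By
Lemma \ref{nil} the image of $\Delta$ in $\Lambda/J(F^{(i)})$ is a finite
$p$-group. Let $\Delta_0$ be the kernel. Then $C_K(\Delta_0)=1$, for otherwise
the finite $p$-group $\Delta/\Delta_0$ would have a nontrivial fixed point in
the locally finite $p$-group $C_K(\Delta_0)$. Let $\Gamma$ be a finite
generating set of $\Delta_0$, and choose a finitely generated
$E_i\leq F^{(i)}$ such that
\begin{equation}\label{top}
g-1\in J(E_i)\qquad(g\in\Gamma).
\end{equation}

If $E\leq F^{(l)}$ is finitely generated, Lemma \ref{nil} shows that some
power of $\omega(E)$ lies in $J(F^{(l+1)})$. That power is a finitely
generated left ideal of $\Fp E$. So, for either value of $i$, we can choose
successively finitely generated subgroups $E_l\leq F^{(l)}$ for $i<l\leq k$,
and then a number $M\geq|E_kR/R|$, such that
\begin{equation}\label{down}
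\omega(E_l)^M\subseteq J(E_{l+1})\qquad(i\leq l<k).
\end{equation}
Put $\mu_i=2$, $\mu_{l+1}=M\mu_l+1$ and $\mu=M\mu_k$. Fix $t\geq k$ with
$2^t\geq e\mu$, and let $s=5t+1$. By renaming variables we obtain copies
$\Gamma^j$, $E_l^j$ $(1\leq j\leq s)$ of these data, written in pairwise
disjoint finite sets of variables $X_1,\dots,X_s$. The copies have the same
properties, since $R$ is verbal.

{\it Step 2. A word $b\in F^{(k)}\setminus R$.} If $i=0$, let $b$ represent
a nontrivial element of $K$ centralizing all the $E_l^j$.

Let $i\geq1$. Consider all tuples $(g_1,\dots,g_s)$ with $g_j\in\Gamma^j$. For
$I\subseteq\{1,\dots,s\}$ the subgroups $g_IE_l^jg_I^{-1}$ lie in $F^{(i)}$,
and so do the elements $g_Ig_jg_{I\cup\{j\}}^{-1}$ with $j\notin I$. Together
they generate a finitely generated subgroup, which is centralized modulo $R$
by some $a\in F^{(k)}\setminus R$. Since $C_K(\Gamma^j)=1$, we can choose
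$g_1,\dots,g_s$ one after another so that
$$b=[a,g_1,\dots,g_s]\notin R.$$
Put $a_I=a^{g_I}$. Then $b=W_s(a_I)$, and modulo $R$ we have
\begin{equation}\label{laws}
[a_I,E_l^j]=1\ \text{ for all }I,j,l,\qquad
a_I^{g_j}=a_{I\cup\{j\}}\ \text{ for }j\notin I.
\end{equation}

Let $\Sigma_0\subseteq R$ be a finite set consisting of $\delta_k^q$,
generators of the finite-index subgroups $E_k^j\cap R$ of $E_k^j$, and words
expressing \eqref{laws}. When $i=0$, we use the relations $[b,E_l^j]=1$ in
place of \eqref{laws}.

{\it Step 3. Values of $b$ that agree on one $X_j$.} Let $G$ satisfy the laws
$\Sigma_0$. Fix $j$ and values in $G$ of the variables in $X_j$, and write
$E_l$ for $E_l^j$. Let $U$ be generated by the values of $b$ under all
homomorphisms $F\to G$ extending this assignment. Note that $U$ centralizes
the images of the $E_l$. We claim that
\begin{itemize}
\item[($**$)] $U^{(t)}$ centralizes every abelian normal section of $G$ of
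exponent dividing $q$.
\end{itemize}

First let $V$ be an elementary abelian normal $p$-section, written additively.
Any homomorphism as above makes $V$ a $\Lambda$-module, and the subspaces
$V\omega(E_l)\subseteq VJ(E_l)$ are the same for all these homomorphisms.
Work in the quotient of $G$ in which $V$ is a subgroup. Multiplying the value
of $x$ on the right by $v\in V$ multiplies the value of a word $g$ on the
right by $v\partial_x(g)$. Hence, if $yc\equiv cy$ is a law of $G$ for two
words $y,c$, then
$$v\,\partial_x(c)(y-1)=v\,\partial_x(y)(c-1)\qquad(v\in V).$$
Letting $c$ run over $E_l$, we obtain
\begin{equation}\label{lin}
VJ(E_l)(y-1)\subseteq V\omega(E_l)
\end{equation}
for $y=b^{\pm1}$, and also for $y=a_I^{\pm1}$ if $i\geq1$. In particular
these elements leave $VJ(E_l)$ invariant.

The word $b$ acts trivially on $V/VJ(E_i)$. For $i=0$ this quotient is zero.
For $i\geq1$ all the $a_I$ act on it, and $g_j$ acts trivially by \eqref{top}.
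By \eqref{laws}, $a_I$ and $a_{I\cup\{j\}}$ then act in the same way, and (W2)
applies. Together with \eqref{lin} this gives
$$V\omega(U)\subseteq VJ(E_i),\qquad
VJ(E_l)\omega(U)\subseteq V\omega(E_l)\quad(i\leq l\leq k).$$
Thus $V\omega(U)^{\mu_l}\subseteq V\omega(E_l)$ holds for $l=i$. If it holds
for some $l<k$, then, as the actions of $U$ and $E_l$ commute, \eqref{down}
gives
$$V\omega(U)^{M\mu_l}\subseteq V\omega(E_l)^M\subseteq VJ(E_{l+1}),$$
and so it holds for $l+1$. Finally, $E_k$ acts as a $p$-group of order at most
$M$. Hence $V\omega(U)^\mu\subseteq V\omega(E_k)^M=0$.

An abelian normal section of exponent dividing $q$ has a $G$-invariant series
with $e$ elementary abelian factors. It is therefore annihilated by
$\omega(U)^{e\mu}$ and centralized by $\gamma_{e\mu}(U)$. Since
$2^t\geq e\mu$, this proves ($**$).

{\it Step 4. The word $u$.} Put $u_0=b$, with blocks of variables
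$X_1,\dots,X_s$. Any other variables of $b$ are added to the first block.
Suppose that $r<t$ and that $u_r\in F^{(k)}\setminus R$ and its $s$ blocks
have been defined. For each choice of at most five blocks, form a word $u_r'$
by replacing the variables in those blocks with new ones.

If all the commutators $[u_r,u_r']$ lie in $R$, we take them as $\Sigma$, and
$u=u_r$ is as required by Lemma \ref{blocks}. Otherwise choose
$u_{r+1}=[u_r,u_r']\notin R$, and add each new variable to the block of the
variable it replaced.

Suppose that we reach $u_t$. Put $u=u_t$ and $\Sigma=\Sigma_0$. As $s>5t$,
some block was never changed. So every value of $u$ in a group $G$ satisfying
$\Sigma$ lies in $U^{(t)}$ for a subgroup $U$ as in Step 3. By ($**$),
$N=u(G)$ centralizes all abelian normal sections of $G$ of exponent dividing
$q$. Since $t\geq k$, the $u$-values and all commutators in them are
$\delta_k$-values. Hence $\gamma_2(N)/\gamma_4(N)$ is such a section. It
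follows that $\gamma_3(N)=\gamma_4(N)$. Thus $L(N)$ has class at most $2$, and
$u$ is thick in $G$.
\end{proof}

\section{Bounding the orders of finite groups}

In this section a quantity is called {\it tower-bounded} if it is at most
$T_h(m)$, where $h$ depends only on the word and the exponent under
consideration. Sums, products and powers of tower-bounded quantities are
tower-bounded. So is $T_{h'}(r)$, if $r$ is tower-bounded and $h'$ depends
only on the same parameters.

We use the following consequence of Zelmanov's work (see
\cite[Lemma 3.2]{vari} or \cite[Lemma 2.6]{shu}).

\begin{lemma}\label{zel} In a finite $p$-group satisfying
$\delta_k^q\equiv1$, the order of a subgroup generated by $r$
$\delta_k$-values is bounded in terms of $k$, $q$ and $r$.
\end{lemma}

\begin{proposition}\label{pgroup} Let $q$ be a power of a prime $p$, let
$k\geq1$, and let $P$ be a finite $p$-group satisfying $\delta_k^q\equiv1$.
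If $P^{(k)}$ can be generated by $m$ elements, then its order is
tower-bounded.
\end{proposition}
\begin{proof} We may assume that $q>1$. Let $R_0\leq F$ consist of the laws
common to all finite $p$-groups satisfying $\delta_k^q\equiv1$. A finitely
generated group has only finitely many subgroups of a given index, so Lemma
\ref{zel} shows that $F^{(k)}R_0/R_0$ is a locally finite $p$-group.

Call a verbal subgroup {\it accessible} if it is the last term of a finite
chain $R_0\leq R_1\leq\dots\leq R_\lambda$ in which $R_j=R_{j-1}u_j(F)$, where
$u_j\in F^{(k)}$ is thick in every group satisfying the laws $R_{j-1}$. The
product of two accessible subgroups is accessible, as one sees by joining the
two lists of words. Hence the union $R$ of all accessible subgroups is a
verbal subgroup, and each finite subset of $R$ lies in an accessible subgroup.

Suppose that $F^{(k)}\not\leq R$, and take $u$ and $\Sigma$ from Proposition
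\ref{key}. If $R'$ is an accessible subgroup containing $\Sigma$, then
$R'u(F)$ is accessible, contrary to $u\notin R$. Therefore
$\delta_k\in R_\lambda$ for some chain as above. Fix this chain, and a power
$q_0$ of $p$ such that $u_j^{q_0}\in R_0$ for all $j$. These data depend only
on $k$ and $q$.

Taking verbal subgroups in $P$, we get a series
$$1=R_0(P)\leq R_1(P)\leq\dots\leq R_\lambda(P)=P^{(k)}.$$
Suppose that $R_j(P)$ has tower-bounded index in $P^{(k)}$, where $j\geq1$. By
Schreier's theorem the factor
$$N=R_j(P)/R_{j-1}(P)=u_j\big(P/R_{j-1}(P)\big)$$
has a tower-bounded number $r$ of generators. By the Burnside Basis Theorem
these can be chosen among the $u_j$-values. Then $L(N)$ is generated by $r$
elements that are $4$-thick. By Lemma \ref{pi} and Proposition \ref{class},
the class $c$ of $L(N)$ is tower-bounded. Since $N$ is a finite $p$-group, it
also has class $c$. Its generators have order dividing $q_0$, so
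$$|N|\leq q_0^{\,r+r^2+\dots+r^c}.$$
Thus $R_{j-1}(P)$ has tower-bounded index in $P^{(k)}$. The proposition
follows in $\lambda$ steps.
\end{proof}

\begin{lemma}\label{abel} Let $H=\langle a_1,\dots,a_m\rangle$ be a finite
group such that $a_i^n=[g,a_i]^n=1$ for all $i$ and all $g\in H$. If $N$ is a
normal subgroup of index $t$, then $|N/N'|\leq(n^2t)^{mt}$.
\end{lemma}
\begin{proof} We may assume that $N$ is abelian. Then $[N,H]=\prod_i[N,a_i]$
has exponent dividing $n$. The transfer of $H/[N,H]$ into its central subgroup
$N/[N,H]$ is the map $x\mapsto x^t$. Its image is abelian and generated by
elements of order dividing $n$, so $H/[N,H]$ has exponent dividing $nt$. Thus
$N$ has exponent dividing $n^2t$, and it can be generated by $mt$ elements.
\end{proof}

\begin{proposition}\label{finite} Let $w$ be a multilinear commutator and $G$
a finite group in which all products of $896$ $w$-values have order dividing
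$n$. If $a_1,\dots,a_m$ are $w$-values, then
$H=\langle a_1,\dots,a_m\rangle$ has tower-bounded order.
\end{proposition}
\begin{proof} Let $k$ be the weight of $w$. Every $\delta_k$-value is a
$w$-value \cite[Lemma 4.2]{shu}. We need three further known facts.
\begin{enumerate}
\item If all products of 896 $\delta_k$-values in a finite soluble group have
order dividing $n$, then its Fitting height is bounded in terms of $k$ and $n$
\cite[Lemma 2.4]{shu}.
\item The generalized Fitting height of a finite group is bounded in terms of
the largest Fitting height of its soluble subgroups \cite[Lemma 3.2]{as}.
\item Only finitely many finite non-abelian simple groups satisfy a given
nontrivial law \cite{jones}.
\end{enumerate}
It follows that $H$ has a normal series, of length bounded in terms of $k$ and
$n$, in which each factor is either nilpotent or a direct product of
non-abelian simple groups from a finite list depending only on $k$ and $n$.
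By induction on the length it suffices to show that a factor $N/N_1$ has
tower-bounded order provided that $N$ has tower-bounded index in $H$. Put
$\bar N=N/N_1$. This group has a tower-bounded number $r$ of generators.

Suppose that $\bar N$ is a product of simple groups from the list. Let $C$
bound both the length of the list and the orders of its members. There are at
most $C^{r+1}$ homomorphisms from $\bar N$ to members of the list. So $\bar N$
has at most $C^{r+1}$ simple factors, and its order is tower-bounded.

Suppose that $\bar N$ is nilpotent. The identity $[x,y]^{-1}=[x^{-1},y]^x$ and
induction on the weight show that inverses of $w$-values are $w$-values. Hence
$[g,a_i]$ is a product of two $w$-values. As $1$ is also a $w$-value, Lemma
\ref{abel} applies to $H/N_1$. Using it $k$ times, we see that $\bar N^{(k)}$
has tower-bounded index in $H/N_1$, and so a tower-bounded number of
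generators. Now $\bar N^{(k)}$ is the direct product of the groups $P^{(k)}$,
where $P$ runs over the Sylow subgroups of $\bar N$. The Sylow $p$-subgroup
satisfies $\delta_k^q\equiv1$, where $q$ is the $p$-part of $n$. Thus only
primes dividing $n$ contribute, and for each of them $|P^{(k)}|$ is
tower-bounded by Proposition \ref{pgroup}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}] The hypothesis on products of
$w$-values passes to the finite quotients of $G$. Let $H$ be generated by $m$
$w$-values. By Proposition \ref{finite} its image in each finite quotient has
order at most $T_h(m)$, with $h=h(w,n)$. Every finite subset of $H$ embeds in
such a quotient, so $|H|\leq T_h(m)$.
\end{proof}

The lower bound adapts the usual argument for groups of exponent $p^e$ (see
\cite{vz3}).

\begin{proof}[Proof of Theorem \ref{lower}] For a group $X$ put $\Phi_0(X)=X$
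and $\Phi_{j+1}(X)=\Phi_j(X)'\Phi_j(X)^p$. Let $X$ be free of rank $2^km$.
Then $G=X/\Phi_e(X)$ is a finite group of exponent dividing $p^e$. Let
$a_1,\dots,a_m\in X$ be copies of $\delta_k$ in disjoint sets of free
generators. They are $w$-values and lie in $\Phi_k(X)$.

None of them lies in $\Phi_{k+1}(X)$, because a Sylow $p$-subgroup $S$ of the
symmetric group of degree $p^{k+1}$ has derived length $k+1$ and satisfies
$\Phi_{k+1}(S)=1$. Applying the retractions of $X$ onto the $m$ sets of
generators, we see that the $a_i$ are linearly independent modulo
$\Phi_{k+1}(X)$.

Let $Y$ be free of rank $m$ and $Q=Y/\Phi_{e-k}(Y)$. Since $\Phi_k(X)$ is
free, it has a homomorphism to $Q$ taking the $a_i$ to a basis modulo the
Frattini subgroup. This homomorphism is trivial on $\Phi_e(X)$. Hence the
subgroup of $G$ generated by the images of the $a_i$ maps onto $Q$. By
Schreier's formula the ranks $r_j$ of the groups $\Phi_j(Y)$ satisfy
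$$r_0=m,\qquad r_{j+1}=1+p^{r_j}(r_j-1)\geq2^{r_j}.$$
Therefore $|Q|\geq p^{r_{e-k-1}}\geq T_{e-k}(m)$.
\end{proof}

Finally, the bound does not depend on the particular number 896.

\begin{corollary}\label{fewer} Let $w$ be a multilinear commutator and $C,n$
positive integers. Let $\mathcal X$ be the class of residually finite groups
in which all products of $C$ $w$-values have order dividing $n$. The following
conditions are equivalent.
\begin{enumerate}
\item $w(G)$ is locally finite for every $G\in\mathcal X$.
\item There exists $h$ such that, for all $m\geq1$, any $m$ $w$-values in a
group from $\mathcal X$ generate a subgroup of order at most $T_h(m)$.
\end{enumerate}
In particular, {\rm(2)} holds with $C=1$ if $n$ is a prime-power.
\end{corollary}
\begin{proof} Clearly (2) implies (1). Assume (1). The class $\mathcal X$ is
closed under Cartesian products. If products of 896 $w$-values had unbounded
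orders in its members, then in a suitable Cartesian product one such product
would have infinite order, contrary to (1). So all these orders divide some
number $n'$, and Theorem \ref{main}, applied with $n'$, gives (2). For $C=1$
and a prime-power $n$, condition (1) is the main result of \cite{lola}.
\end{proof}

\end{document}
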